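\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A short proof of the Nash--Kuiper theorem in $C^{1,\alpha}$]
{A short proof of the Nash--Kuiper theorem for $C^{1,\alpha}$ surfaces in $3$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Lellis, Inauen and Sz\'ekelyhidi showed that short immersions of a Riemannian disk in $\R^3$ are uniform limits of $C^{1,\alpha}$ isometric immersions for each $\alpha<\frac15$. We give a short, self-contained proof which needs only calculus. It repeats one explicit perturbation, exchanging the two coordinates each time, and it covers the whole range $\alpha<\frac13$ reached later by Cao, Hirsch and Inauen.
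\end{abstract}

\maketitle

\section{Introduction}

This note is about isometric immersions of a Riemannian disk into $\R^3$. We write $D_r\subset\R^2$ for the open disk of radius $r$ centered at the origin, $\overline D_r$ for its closure and $e$ for the Euclidean metric, and we regard metrics as fields of positive definite symmetric matrices. A $C^1$ immersion $u:\overline D_r\to\R^3$ induces the metric $u^\sharp e=Du^TDu$. Given a metric $g$, we call $u$ \emph{isometric} if $u^\sharp e=g$, \emph{short} if $u^\sharp e\le g$ and \emph{strictly short} if $u^\sharp e<g$, as quadratic forms. Our aim is an elementary proof of the following $h$-principle.

\begin{theorem}\label{t:main}
Suppose that $R>1$, that $g$ is a Lipschitz metric on $\overline D_R$ and that $\bar u\in C^1(\overline D_R,\R^3)$ is a short immersion. If $0<\alpha<\frac13$ and $\varepsilon>0$, then $(\overline D_1,g)$ has an isometric immersion $u\in C^{1,\alpha}(\overline D_1,\R^3)$ with $\|u-\bar u\|_{C^0}<\varepsilon$.
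\end{theorem}

Approximation by $C^1$ isometric immersions was discovered by Nash and Kuiper \cite{Nash,Kuiper}. Borisov \cite{Borisov65} announced H\"older versions for analytic metrics, and Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} proved the statement for $C^2$ metrics and $\alpha<\frac17$. The main theorem of De Lellis, Inauen and Sz\'ekelyhidi \cite{DIS} is Theorem \ref{t:main} with $R=2$, $g\in C^2$ and $\alpha<\frac15$. The range $\alpha<\frac13$ is due to Cao, Hirsch and Inauen \cite{CHI}. See \cite{CS} for compact manifolds, \cite{Inauen} for higher dimensions and \cite{IL26} for rough metrics. Some restriction on $\alpha$ is necessary, since for $\alpha>\frac23$ isometric immersions of positively curved metrics are locally convex, by a theorem of Borisov reproved in \cite{CDS}. As far as we know, $\frac13$ is the best exponent available for surfaces in $\R^3$.

\medskip

Our contribution is therefore the proof and not the statement. The argument of \cite{DIS} constructs conformal coordinates at every stage, and so needs H\"older estimates for the Beltrami equation. The arguments of \cite{CHI,Inauen} avoid this, but each of their stages contains three successive corrugations and two inner iterations: a Picard iteration in the style of K\"all\'en \cite{Kallen}, and a repeated integration by parts whose length grows as $\alpha\uparrow\frac13$. In all three papers the parameters are doubly exponential. In the proof below a stage is a single perturbation, given by a formula whose form does not depend on $\alpha$. There is no equation to solve and no inner iteration, the parameters are geometric sequences, and the induction involves only supremum norms. We quote no result from the literature; the ideas that we borrow are listed in Section \ref{s:iteration}.

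\medskip

A few more lines give the second theorem of \cite{DIS}, again in the larger range of exponents.

\begin{theorem}\label{t:main2}
Theorem \ref{t:main} remains true for $R=1$. Moreover, when $\bar u$ is an embedding, one can take $u$ to be an embedding as well.
\end{theorem}

\section{Main iteration}\label{s:iteration}

We denote by $|\cdot|$ the Euclidean norm of vectors and tensors and by $\|\cdot\|_0$ the supremum norm. Fix $g$ as in Theorem \ref{t:main}, and $\gamma,L\ge1$ such that
\[
\gamma^{-1}e\le g\le\gamma e,\qquad |g(x)-g(y)|\le L|x-y| .
\]
The iteration depends on a large constant $A$, a small number $\tau$ and two initial values $\delta_0,\lambda_0$. For $q\in\N$ we put
\begin{equation}\label{e:parameters}
\delta_q:=\delta_0(A\tau^2)^q,\qquad
\lambda_q:=\lambda_0\tau^{-3q},\qquad
\ell_q:=\frac1{\tau^2\lambda_q}.
\end{equation}
For even $q$, a map $u\in C^2(\overline D_r,\R^3)$ is called \emph{$q$-admissible} if its metric deficit $h:=g-u^\sharp e$ and its second derivatives satisfy, at every point,
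\begin{gather}
|h_{11}-\delta_q|\le\tfrac12\delta_q,\qquad
|h_{12}|\le\tfrac18\tau\delta_q,\qquad
|h_{22}-\delta_{q+1}|\le\tfrac14\delta_{q+1},\label{e:deficit}\\
|\partial_{11}u|\le\tau^4\delta_q^{1/2}\lambda_q,\qquad
|\partial_{12}u|\le\tau^3\delta_q^{1/2}\lambda_q,\qquad
|\partial_{22}u|\le\tau^2\delta_q^{1/2}\lambda_q.\label{e:hessian}
\end{gather}
For odd $q$ the definition is the same, with the coordinate indices $1$ and $2$ exchanged.

\begin{proposition}\label{p:main}
There are constants $A\ge1$ and $0<\tau_0\le\frac12A^{-1/2}$, depending only on $\gamma$, for which the following holds. Assume that
\begin{equation}\label{e:conditions}
0<\tau\le\tau_0,\qquad 0<\delta_0\le\tau^8,\qquad \lambda_0\delta_0\tau^6\ge L .
\end{equation}
If $\ell_q<r\le R$ and $u_q$ is $q$-admissible on $\overline D_r$, then there is a $(q+1)$-admissible map $u_{q+1}$ on $\overline D_{r-\ell_q}$ with
\begin{equation}\label{e:increment}
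\|u_{q+1}-u_q\|_0\le A\ell_q,\qquad
\|D(u_{q+1}-u_q)\|_0\le A\delta_q^{1/2}.
\end{equation}
\end{proposition}

Let us describe the mechanism informally. For even $q$ the deficit is close to $\diag(\delta_q,\delta_{q+1})$, and the surface bends mostly in the direction $x_2$. We add a perturbation which oscillates in $x_1$ with frequency $\lambda_q$ and brings the deficit close to $\diag(\delta_{q+2},\delta_{q+1})$. The entries of every error that we make have at most the sizes
\[
\delta_q\begin{pmatrix}\tau^4&\tau^3\\ \tau^3&\tau^2\end{pmatrix}.
\]
The largest one is harmless, because it falls on the entry which the next stage is about to remove. A single corrugation cannot prescribe both $h_{11}$ and $h_{12}$, so the perturbation consists of two corrugations, with directions $(1,\pm\tau)$ and frequencies $\lambda_q$ and $2\lambda_q$. They are added \emph{at the same time}, and a tangential correction cancels their interaction. At each stage the amplitude $\delta_q^{1/2}$ is multiplied by about $\tau$ and the frequency by $\tau^{-3}$, which accounts for the exponent $\frac13$.

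\medskip

Several ingredients come from earlier work. The overall scheme, the first approximation in Section \ref{s:main} and the injectivity argument in Section \ref{s:main2} go back to \cite{Nash,Kuiper}. Mollification with a quadratic commutator estimate is from \cite{CDS}, and aiming at a prescribed small deficit is as in \cite{DIS}. The closest work is \cite{CHI}. From it we take the form of the perturbation, modelled on the Monge--Amp\`ere corrugations of \cite{LP} (see also \cite{IL26}), and the idea of correcting the first row of the error by an integration by parts while the last entry is left to the next corrugation. Bounds which distinguish fast from slow directions appear for the Monge--Amp\`ere system in \cite{CHI23,Lewicka,IL25}, and the structure of the Hessian of the preceding corrugation is exploited in \cite{Inauen}. Superposing several waves is familiar from the Euler equations \cite{DS}. What we believe to be new is the graded hypothesis \eqref{e:deficit}--\eqref{e:hessian}, together with the pair of almost parallel corrugations which reproduces it in one step.

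\medskip

Section \ref{s:preliminaries} contains three short lemmas, from which Proposition \ref{p:main} is deduced in Section \ref{s:proposition}. The two theorems are proved in Sections \ref{s:main} and \ref{s:main2}.

\section{Preliminaries}\label{s:preliminaries}

\subsection{Slow functions}
In this section $0<\tau\le1$ and $\delta>0$. We attach to the coordinates the weights
\[
\tau_1:=\tau^2,\qquad\tau_2:=\tau .
\]
The notation $f=O(B)$ means $\|f\|_0\le CB$. Here and in Section \ref{s:proposition}, constants may depend on $\gamma$ and on the number of derivatives taken, but never on $A,\tau,\delta,q,\delta_0,\lambda_0,L$ or the domain.

A smooth function $f$ is \emph{slow of size $B$} if
\[
\partial_1^{\beta_1}\partial_2^{\beta_2}f=O\big(B\tau_1^{\beta_1}\tau_2^{\beta_2}\big)
\qquad\text{for all }\beta_1,\beta_2\ge0 .
\]
In the variables $(\tau_1x_1,\tau_2x_2)$ this just says that $f/B$ and all its derivatives are $O(1)$. Hence sizes multiply under products, $\partial_if$ is slow of size $\tau_iB$, and $\sqrt f$ is slow of size $\sqrt B$ provided $f\ge B/4$. The functions $\exp(\ii k\tau x_2)$ with $|k|\le4$ are slow of size $1$.

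\subsection{Anisotropic mollification}
Fix once and for all a nonnegative $\varphi\in C_c^\infty(D_1)$ with integral $1$, and set
\[
f_*:=f*\psi,\qquad\psi(y):=\tau_1\tau_2\,\varphi(\tau_1y_1,\tau_2y_2).
\]
The support of $\psi$ lies in $D_{\tau^{-2}}$, so mollifying reduces the radius of the domain by $\tau^{-2}$. Differentiating the kernel shows that $f_*$ is slow of size $\|f\|_0$.

\begin{lemma}\label{l:mollify}
Let $u$ be a $C^2$ map on a disk with $|\partial_{ij}u|\le\delta^{1/2}\tau_i\tau_j$ for $i,j\in\{1,2\}$. Then $\partial_{ij}u_*$ is slow of size $\delta^{1/2}\tau_i\tau_j$, and
\[
Du_*-Du=O(\delta^{1/2}),\qquad
\big((u^\sharp e)_*-u_*^\sharp e\big)_{ij}=O(\delta\tau_i\tau_j).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\partial_{ij}u_*=(\partial_{ij}u)_*$. Fix $x$ and put $\Delta_i(y):=\partial_iu(x-y)-\partial_iu(x)$. On the support of $\psi$ we have $|y_j|\le\tau_j^{-1}$, and hence $|\Delta_i|\le2\delta^{1/2}\tau_i$. It remains to note that, at the point $x$,
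\[
\partial_iu_*-\partial_iu=\int\Delta_i\psi,\qquad
\big((u^\sharp e)_*-u_*^\sharp e\big)_{ij}
=\int\Delta_i\cdot\Delta_j\,\psi-\int\Delta_i\psi\cdot\int\Delta_j\psi .\qedhere
\]
\end{proof}

\subsection{Oscillatory functions}
A \emph{wave of size $B$} is a function
\[
F=\sum_{0<|k|\le4}c_k(x)\exp(\ii kx_1),\qquad c_{-k}=\overline{c_k},
\]
whose coefficients are slow of size $B$. It is real-valued and $O(B)$. Moreover,
\begin{equation}\label{e:waves}
\partial_1F\text{ is a wave of size }B,\qquad
\partial_2F\text{ is a wave of size }\tau B .
\end{equation}

\begin{lemma}\label{l:primitive}
For each wave $F$ of size $B$ there is a wave $W$ of size $B$ such that $\partial_1W=F+O(\tau^4B)$.
\end{lemma}

\begin{proof}
Take
\[
W:=\sum_k\Big(\frac{c_k}{\ii k}+\frac{\partial_1c_k}{k^2}\Big)\exp(\ii kx_1).
\]
Then $\partial_1W-F=\sum_kk^{-2}(\partial_{11}c_k)\exp(\ii kx_1)=O(\tau_1^2B)$.
\end{proof}

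The next lemma provides the perturbation.

\begin{lemma}\label{l:waves}
Let $P$ and $Q$ be real and slow, of sizes $\delta$ and $\tau\delta$ respectively, with $P\pm Q/\tau\ge\delta/4$. Then there are a wave $v$ of size $\delta^{1/2}$ and waves $w_1,w_2$ of size $\delta$ such that, for $i,j\in\{1,2\}$,
\begin{equation}\label{e:two_waves}
\partial_iv\,\partial_jv+\partial_iw_j+\partial_jw_i
=\begin{pmatrix}P&Q\\Q&0\end{pmatrix}_{ij}+O(\delta\tau_i\tau_j).
\end{equation}
\end{lemma}

\begin{proof}
The amplitudes $a_1:=\sqrt{P+Q/\tau}$ and $a_2:=\sqrt{P-Q/\tau}$ are slow of size $\delta^{1/2}$. Let $\xi_1:=(1,\tau)$, $\xi_2:=(1,-\tau)$ and $\phi_k:=k\,\xi_k\cdot x$ for $k=1,2$. Then
\[
v:=a_1\sin\phi_1+\tfrac12a_2\sin\phi_2
\]
is a wave of size $\delta^{1/2}$, with $\nabla v=\sum_k(a_k\cos\phi_k\;\xi_k+k^{-1}\sin\phi_k\,\nabla a_k)$. The product formulas for sine and cosine give
\[
\nabla v\otimes\nabla v
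=\frac12\sum_{k=1}^2\big(a_k^2\,\xi_k\otimes\xi_k+k^{-2}\,\nabla a_k\otimes\nabla a_k\big)+F,
\]
where $F$ collects the terms with phases $2\phi_1$, $2\phi_2$ and $\phi_2\pm\phi_1$. In the variable $x_1$ these phases have the nonzero frequencies $2,4,3,1$. Thus $F_{11}$ is a wave of size $\delta$. Each term of $F_{12}$ contains the second component of some $\xi_k$ or $\nabla a_k$, so $F_{12}$ is a wave of size $\tau\delta$. Since $\partial_ia_k\,\partial_ja_k=O(\delta\tau_i\tau_j)$, our choice of amplitudes yields
\[
(\partial_1v)^2=P+F_{11}+O(\tau^4\delta),\qquad
\partial_1v\,\partial_2v=Q+F_{12}+O(\tau^3\delta).
\]
By Lemma \ref{l:primitive} there is a wave $w_1$ of size $\delta$ with
\[
2\partial_1w_1=-F_{11}+O(\tau^4\delta).
\]
By \eqref{e:waves}, $F_{12}+\partial_2w_1$ is a wave of size $\tau\delta$. So the same lemma gives a wave $w_2$ of size $\tau\delta$ with
\[
\partial_1w_2=-F_{12}-\partial_2w_1+O(\tau^5\delta).
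\]
This proves \eqref{e:two_waves} for the entries $11$ and $12$. For the entry $22$, \eqref{e:waves} shows directly that $(\partial_2v)^2+2\partial_2w_2=O(\tau^2\delta)$.
\end{proof}

\section{Proof of Proposition \ref{p:main}}\label{s:proposition}

\subsection{Normalization}
Exchanging the coordinates if necessary, we assume that $q$ is even. We write $\delta:=\delta_q$. The constants $A$ and $\tau_0$ are chosen at the end; until then we only use that $A\ge1$ and $A\tau^2\le\frac14$. Together with \eqref{e:parameters} and \eqref{e:conditions}, this gives
\begin{equation}\label{e:small}
\delta_{q+1}\le\frac{\delta}{4},\qquad
\delta_{q+2}\le\frac{\delta}{16},\qquad
\delta^{1/2}\le\tau^4\le\tau_i\tau_j,\qquad
\frac{L}{\lambda_q}\le\tau^6\delta .
\end{equation}

We rescale so that the new frequency is $1$. That is, we work with $u(x):=\lambda_qu_q(x/\lambda_q)$ and with the metric $g(x/\lambda_q)$, which we still call $g$. This leaves first derivatives and the deficit unchanged, and divides second derivatives and the Lipschitz constant of $g$ by $\lambda_q$. So $h:=g-u^\sharp e$ satisfies \eqref{e:deficit}, while \eqref{e:hessian} becomes
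\[
|\partial_{ij}u|\le\delta^{1/2}\tau_i\tau_j .
\]

\subsection{Regularization}
We mollify $u$. The radius of the domain drops by $\tau^{-2}$, which is $\ell_q$ in the original scale. By \eqref{e:small} we have $|g-g_*|\le\tau^6\delta\cdot\tau^{-2}=\tau^4\delta$. Since
\[
g-u_*^\sharp e=(g-g_*)+h_*+\big((u^\sharp e)_*-u_*^\sharp e\big),
\]
Lemma \ref{l:mollify} gives
\begin{equation}\label{e:regularized}
(g-u_*^\sharp e)_{ij}=(h_*)_{ij}+O(\delta\tau_i\tau_j).
\end{equation}
In particular $g-u_*^\sharp e=O(\delta)$, and we take $\tau_0$ so small that this forces $(2\gamma)^{-1}e\le u_*^\sharp e\le2\gamma e$. We can then define the unit normal and the dual tangent frame
\begin{equation}\label{e:frame}
n:=\frac{\partial_1u_*\times\partial_2u_*}{|\partial_1u_*\times\partial_2u_*|},\qquad
T:=Du_*(Du_*^TDu_*)^{-1},
\end{equation}
which satisfy $Du_*^Tn=0$, $T^Tn=0$ and $Du_*^TT=\mathrm{Id}$. They are smooth functions of $Du_*$, which ranges in a compact set of matrices of rank $2$ determined by $\gamma$. As $D^2u_*$ and $D^3u_*$ are $O(\delta^{1/2})$ by Lemma \ref{l:mollify}, the chain rule gives
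\begin{equation}\label{e:frame_bounds}
n,\,T=O(1),\qquad Dn,\,DT,\,D^2n,\,D^2T=O(\delta^{1/2}).
\end{equation}

\subsection{Adding the perturbation}
Put $P:=(h_*)_{11}-\delta_{q+2}$ and $Q:=(h_*)_{12}$. By \eqref{e:deficit} and \eqref{e:small}, these functions are slow of sizes $\delta$ and $\tau\delta$, and
\[
P\pm Q/\tau\ge\big(\tfrac12-\tfrac1{16}-\tfrac18\big)\delta\ge\tfrac14\delta .
\]
We take $v$ and $w=(w_1,w_2)$ from Lemma \ref{l:waves} and define
\begin{equation}\label{e:new_map}
\tilde u:=u_*+v\,n+Tw .
\end{equation}
By \eqref{e:waves}, $v$ and its derivatives are $O(\delta^{1/2})$, while $w$ and its derivatives are $O(\delta)$.

\subsection{Estimates on the deficit}
We have $\partial_i\tilde u=\partial_iu_*+p_i$, where
\[
p_i:=(\partial_iv)\,n+v\,\partial_in+T\partial_iw+(\partial_iT)w=(\partial_iv)\,n+O(\delta)
\]
by \eqref{e:frame_bounds}. Using $\partial_ju_*\cdot\partial_in=-n\cdot\partial_{ij}u_*$, we find
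\begin{align*}
p_i\cdot p_j&=\partial_iv\,\partial_jv+O(\delta^{3/2}),\\
\partial_ju_*\cdot p_i&=\partial_iw_j-v\,n\cdot\partial_{ij}u_*+O(\delta^{3/2}).
\end{align*}
Both $v\,n\cdot\partial_{ij}u_*$ and $\delta^{3/2}$ are $O(\delta\tau_i\tau_j)$, by Lemma \ref{l:mollify} and \eqref{e:small}. Therefore
\[
(\tilde u^\sharp e-u_*^\sharp e)_{ij}
=\partial_iv\,\partial_jv+\partial_iw_j+\partial_jw_i+O(\delta\tau_i\tau_j).
\]
We insert \eqref{e:two_waves} and subtract the result from \eqref{e:regularized}. This shows that the new deficit $\tilde h:=g-\tilde u^\sharp e$ satisfies
\begin{equation}\label{e:new_deficit}
|\tilde h_{22}-(h_*)_{22}|\le C\tau^2\delta,\qquad
|\tilde h_{12}|\le C\tau^3\delta,\qquad
|\tilde h_{11}-\delta_{q+2}|\le C\tau^4\delta .
\end{equation}

\subsection{Estimates on $\tilde u$}
From $Du=O(1)$, Lemma \ref{l:mollify} and \eqref{e:new_map} we get
\begin{equation}\label{e:new_increment}
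|\tilde u-u|\le C\tau^{-2},\qquad|D\tilde u-Du|\le C\delta^{1/2}.
\end{equation}
Differentiating \eqref{e:new_map} twice and using \eqref{e:frame_bounds} gives
\[
\partial_{ij}\tilde u=(\partial_{ij}v)\,n+\partial_{ij}u_*+O(\delta).
\]
The last two terms are $O(\tau^2\delta^{1/2})$, by Lemma \ref{l:mollify} and \eqref{e:small}. So \eqref{e:waves} yields
\begin{equation}\label{e:new_hessian}
|\partial_{22}\tilde u|\le C\tau^2\delta^{1/2},\qquad
|\partial_{12}\tilde u|\le C\tau\delta^{1/2},\qquad
|\partial_{11}\tilde u|\le C\delta^{1/2}.
\end{equation}

\subsection{Conclusion}
Let $C=C(\gamma)\ge8$ be a constant for which \eqref{e:new_deficit}--\eqref{e:new_hessian} hold. We choose $A:=C^2$, decrease $\tau_0$ so that $\tau_0\le\frac12A^{-1/2}$, and set $u_{q+1}(x):=\lambda_q^{-1}\tilde u(\lambda_qx)$. Then \eqref{e:increment} follows from \eqref{e:new_increment}.

Recall that $\delta_{q+1}=A\tau^2\delta$ and $\delta_{q+2}=A^2\tau^4\delta$, and that $|(h_*)_{22}-\delta_{q+1}|\le\frac14\delta_{q+1}$ by \eqref{e:deficit}. Since $C/A\le\frac18$, \eqref{e:new_deficit} implies
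\[
|\tilde h_{22}-\delta_{q+1}|\le\tfrac12\delta_{q+1},\qquad
|\tilde h_{12}|\le\tfrac18\tau\delta_{q+1},\qquad
|\tilde h_{11}-\delta_{q+2}|\le\tfrac14\delta_{q+2}.
\]
Finally, $C\delta^{1/2}\lambda_q=\tau^2\delta_{q+1}^{1/2}\lambda_{q+1}$. So \eqref{e:new_hessian} bounds $|\partial_{22}u_{q+1}|$, $|\partial_{12}u_{q+1}|$ and $|\partial_{11}u_{q+1}|$ by $\delta_{q+1}^{1/2}\lambda_{q+1}$ times $\tau^4$, $\tau^3$ and $\tau^2$ respectively. These six inequalities say that $u_{q+1}$ is $(q+1)$-admissible. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Replacing $\bar u$ by $(1-t)\bar u$ for a small $t>0$, and then by a $C^1$-close polynomial map, we may assume that $\bar u$ is smooth and strictly short. Let $A$ and $\tau_0$ be as in Proposition \ref{p:main}. Since $\alpha<\frac13$, we can fix $\tau\in(0,\tau_0]$ with
\begin{equation}\label{e:tau}
A^{1/2}\tau^{1-3\alpha}<1 .
\end{equation}
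Next we fix $\delta_0\in(0,\tau^8]$ so small that
\[
H:=g-\bar u^\sharp e-\diag(\delta_0,\delta_1)
\]
is positive definite on $\overline D_R$. The frequency $\lambda_0$ is chosen last.

\subsection{Step 1}
Let $\eta:=\min\{\varepsilon/2,\tau\delta_1/8\}$. We claim that there is a smooth immersion $u_0$ of $\overline D_R$ with
\begin{equation}\label{e:start}
\|u_0-\bar u\|_0\le\eta,\qquad\|u_0^\sharp e-\bar u^\sharp e-H\|_0\le\eta .
\end{equation}
This is one stage of the classical Nash--Kuiper construction, and we recall its proof.

Take finitely many smooth functions $\chi_j$ with $\sum_j\chi_j^2=1$, and constant positive definite matrices $H_j$ with $|H-H_j|\le\eta/3$ on the support of $\chi_j$. Diagonalizing each $H_j$, we obtain smooth functions $a_k$ and constant unit vectors $\xi_k$ such that
\[
\Big\|H-\sum_{k=1}^ma_k^2\,\xi_k\otimes\xi_k\Big\|_0\le\frac\eta3 .
\]
Fix $\kappa>0$ with $\bar u^\sharp e\ge2\kappa e$. Splitting each summand into $N$ equal parts divides $\sum_k\|a_k\|_0^4$ by $N$. We may therefore assume that
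\begin{equation}\label{e:split}
\sum_k\|a_k\|_0^4\le\kappa\eta,\qquad\max_k\|a_k\|_0\le\tfrac18\sqrt\kappa .
\end{equation}
(The second condition is only needed in Section \ref{s:main2}.)

Let $z$ be a smooth immersion with $z^\sharp e\ge\kappa e$, and let $n,T$ be given by \eqref{e:frame} with $z$ in place of $u_*$. For one of the pairs $(a,\xi)=(a_k,\xi_k)$ and for $\mu>0$, put $\theta:=\mu\,\xi\cdot x$ and
\[
z_\mu:=z+\frac{\sqrt2\,a}{\mu}\sin\theta\;n-\frac{a^2}{4\mu}\sin2\theta\;T\xi .
\]
As $\mu\to\infty$ we have, uniformly, $z_\mu\to z$ and
\begin{equation}\label{e:twist}
Dz_\mu=Dz+\Big(\sqrt2\,a\cos\theta\;n-\frac{a^2}2\cos2\theta\;T\xi\Big)\otimes\xi+o(1).
\end{equation}
Since $2\cos^2\theta-\cos2\theta=1$, it follows that
\[
z_\mu^\sharp e=z^\sharp e+\Big(a^2+\frac{a^4}4\cos^22\theta\;|T\xi|^2\Big)\xi\otimes\xi+o(1),
\]
where $|T\xi|^2=\xi\cdot(z^\sharp e)^{-1}\xi\le\kappa^{-1}$.

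Starting from $\bar u$, we perform this operation for $k=1,\dots,m$ in turn, each time with a sufficiently large $\mu$. Up to the terms $o(1)$ the induced metric never decreases, so it stays above $\kappa e$. By \eqref{e:split} the quartic terms add up to at most $\eta/4$. Hence the last map, which we call $u_0$, satisfies \eqref{e:start}.

\subsection{Step 2}
By \eqref{e:start}, the deficit of $u_0$ differs from $\diag(\delta_0,\delta_1)$ by at most $\tau\delta_1/8$, so \eqref{e:deficit} holds for $q=0$. Neither $u_0$ nor this condition involves $\lambda_0$. We now take $\lambda_0$ so large that $u_0$ satisfies \eqref{e:hessian} for $q=0$, that \eqref{e:conditions} holds, and that
\[
2\ell_0<R-1,\qquad2A\ell_0<\varepsilon/2 .
\]
In particular $u_0$ is $0$-admissible on $\overline D_R$.

\subsection{Step 3}
Since $\sum_q\ell_q\le2\ell_0<R-1$, Proposition \ref{p:main} can be applied indefinitely. It produces $q$-admissible maps $u_q$ whose domains all contain $\overline D_1$, and from now on we take norms on that disk. By \eqref{e:increment} the maps $u_q$ converge in $C^1$ to a map $u$ with
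\begin{equation}\label{e:limit}
\|u-u_0\|_0\le2A\ell_0,\qquad\|Du-Du_0\|_0\le2A\delta_0^{1/2}.
\end{equation}
Thus $\|u-\bar u\|_0<\varepsilon$. The deficits tend to $0$ by \eqref{e:deficit}, so $u^\sharp e=g$.

It remains to estimate the H\"older seminorm $[\,\cdot\,]_\alpha$ of $Du$. On a disk we have $[f]_\alpha\le2\|f\|_0^{1-\alpha}\|Df\|_0^\alpha$. By \eqref{e:hessian} for $u_q$ and $u_{q+1}$, we also have $\|D^2(u_{q+1}-u_q)\|_0\le K\delta_q^{1/2}\lambda_q$, where $K$ denotes constants independent of $q$. Together with \eqref{e:increment} this gives
\[
[D(u_{q+1}-u_q)]_\alpha\le K\delta_q^{1/2}\lambda_q^\alpha
=K\delta_0^{1/2}\lambda_0^\alpha\big(A^{1/2}\tau^{1-3\alpha}\big)^q .
\]
The right-hand side is summable by \eqref{e:tau}, and therefore $u\in C^{1,\alpha}(\overline D_1,\R^3)$. \qed

\section{Proof of Theorem \ref{t:main2}}\label{s:main2}

As above, we may assume that $\bar u$ is a polynomial map and is strictly short on $\overline D_1$. Setting $g(x):=g(x/|x|)$ for $|x|>1$ extends $g$ to a Lipschitz metric on the plane. By continuity, $\bar u$ is a strictly short immersion of $\overline D_R$ for some $R>1$. So the first claim follows from Theorem \ref{t:main}. For the second we use a standard observation.

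\begin{lemma}\label{l:embedding}
Let $z:\overline D_1\to\R^3$ be a $C^1$ embedding with $z^\sharp e\ge\kappa e$, where $\kappa>0$. Then there is $\zeta>0$ such that every $C^1$ map $z'$ with $\|Dz'-Dz\|_0\le\frac12\sqrt\kappa$ and $\|z'-z\|_0\le\zeta$ is an embedding.
\end{lemma}

\begin{proof}
The bound on $Dz'-Dz$ makes $z'$ an immersion. Choose $\rho\in(0,1)$ such that $|Dz(x)-Dz(y)|\le\frac14\sqrt\kappa$ whenever $|x-y|\le\rho$. For such pairs, integration along the segment from $x$ to $y$ gives
\[
|z'(y)-z'(x)|\ge|Dz(x)(y-x)|-\tfrac34\sqrt\kappa\,|y-x|\ge\tfrac14\sqrt\kappa\,|y-x| .
\]
By compactness there is $\zeta>0$ such that $|z(y)-z(x)|\ge3\zeta$ whenever $|x-y|\ge\rho$, and for these pairs $|z'(y)-z'(x)|\ge\zeta$.
\end{proof}

Suppose now that $\bar u$ is an embedding of $\overline D_1$. By the lemma, it remains one after the initial polynomial approximation. We follow Section \ref{s:main} and apply the lemma to the restrictions of the maps to $\overline D_1$.

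In Step 1, \eqref{e:split} and \eqref{e:twist} give $\|Dz_\mu-Dz\|_0\le\frac12\sqrt\kappa$ for large $\mu$, and $z_\mu\to z$ uniformly. So each of the $m$ operations preserves embeddedness when $\mu$ is large, and $u_0$ is an embedding of $\overline D_1$.

We may also take $\delta_0$ so small, from the outset, that \eqref{e:deficit} for $q=0$ implies $u_0^\sharp e\ge(2\gamma)^{-1}e$ and that $2A\delta_0^{1/2}\le\frac12(2\gamma)^{-1/2}$. Let $\zeta$ be the number which Lemma \ref{l:embedding} assigns to $u_0$, with $(2\gamma)^{-1}$ in place of $\kappa$. Since $\lambda_0$ is chosen after $u_0$, we can require in Step 2 that $2A\ell_0\le\zeta$. Then \eqref{e:limit} and the lemma show that $u$ is an embedding. \qed

\end{document}
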